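\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof that three involutions suffice\\ in the stable general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Seguins Pazzis proved that, over any field, $A\oplus I_n$ is the product of three
involutions whenever $A$ is an $n$ by $n$ matrix with determinant $\pm1$. We give a short
proof that relies only on the rational canonical form and works with $I_{n-1}$ in place
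of $I_n$. The method also recovers his results on factors that are unipotent of index $2$
and on augmentations by scalar matrices.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\F$ is an arbitrary field, $\F^*$ is its multiplicative group, and $\GL_n(\F)$
is the group of invertible $n$ by $n$ matrices over $\F$. We write $A\simeq B$ for similarity
and $A\oplus B$ for the block-diagonal matrix with blocks $A$ and $B$. Blocks of size $0$ are
allowed and are called \textbf{void}. A square matrix $S$ is an \textbf{involution} if
$S^2=I$, and it is \textbf{unipotent of index $2$}, or a \textbf{$U_2$-matrix}, if
$(S-I)^2=0$. The identity counts as both.

How many involutions are needed to factor a matrix with determinant $\pm1$? Gustafson, Halmos
and Radjavi \cite{GHR} showed that four always suffice. Two suffice exactly when the matrix is
similar to its inverse, by the work of Wonenburger \cite{Wonenburger}, Djokovi\'c
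\cite{Djokovic}, and Hoffman and Paige \cite{HoffmanPaige}. For three factors there are only
partial answers. The matrix $\alpha I_n$ is not a product of three involutions if
$\alpha^4\neq1$ \cite{HalmosKakutani}. On the other hand, a matrix of size $n$ with determinant
$\pm1$ is such a product if it has at most two nonconstant invariant factors (Ballantine
\cite{Ballantine}), or if $\F=\C$ and its eigenspaces have dimension at most $n/2$ (Liu
\cite{Liu}).

The question has a complete answer if one may first augment the matrix by an identity block.
The \textbf{stable general linear group} $\GL_\infty(\F)$ is the union of the groups
$\GL_n(\F)$ along the embeddings $A\mapsto A\oplus I_1$, which preserve the determinant.

\begin{theo}[De Seguins Pazzis \cite{dSP}]\label{stable}
\leavevmode
\begin{enumerate}[(a)]
\item The products of involutions in $\GL_\infty(\F)$ are the elements with determinant $\pm1$.
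\item The products of two involutions are the elements conjugate to their inverse.
\item Three involutions suffice for every element with determinant $\pm1$, and two do not
always suffice.
\end{enumerate}
\end{theo}

The substance is in (c). Its precise form, \cite[Theorem 1.7]{dSP}, says that $A\oplus I_n$ is
the product of three involutions for every $A\in\GL_n(\F)$ with determinant $\pm1$. The only
proof we know of is the original one. It first establishes an Adaptation Theorem for
``well-partitioned'' matrices, from Roth's theorem, a polynomial fitting lemma and a study of
block quasi-companion matrices. It then treats a remaining diagonal summand by a case analysis
on multiplicative orders, and it reaches characteristic $2$ through a separate theorem on
$U_2$-matrices. We replace all these steps with one explicit construction.

\subsection{Main results}

We prove the precise form of (c) with an augmentation that is smaller by one.

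\begin{theo}\label{main}
Let $n\geq1$, and let $A\in\GL_n(\F)$ satisfy $\det A=\pm1$. For every $k\geq n-1$, the matrix
$A\oplus I_k$ is the product of three involutions.
\end{theo}

The article \cite{dSP} also allows $U_2$-matrices as factors. To state these results together,
we say that $S$ has \textbf{type} $\eps$, where $\eps\in\{1,-1\}\subset\F^*$, if
$$(S-I)(S-\eps I)=0.$$
Thus the involutions are the matrices of type $-1$, and the $U_2$-matrices are those of type
$1$. An \textbf{$(\eps_1,\dots,\eps_l)$-product} is a matrix $S_1\cdots S_l$ in which $S_j$ has
type $\eps_j$ for all $j$. Its determinant lies in the subgroup
$\langle\eps_1,\dots,\eps_l\rangle$ of $\F^*$.

Types are preserved by inversion, conjugation and direct sums. Hence the class of
$(\eps_1,\dots,\eps_l)$-products is stable under similarity and direct sums. It does not depend
on the order of the $\eps_j$, because $ST=T(T^{-1}ST)$.

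\begin{Def}
A square matrix is \textbf{chainable} if it is similar to a (possibly void) direct sum of
companion matrices, at most one of which has size $1$.
\end{Def}

In the next three statements, the $\eps_j$ are arbitrary elements of $\{1,-1\}$.

\begin{theo}\label{chainable}
Every chainable matrix with determinant in $\langle\eps_1,\eps_2,\eps_3\rangle$ is an
$(\eps_1,\eps_2,\eps_3)$-product.
\end{theo}

This contains \cite[Theorem 1.6]{dSP}, one of whose assumptions is that no eigenvalue in $\F$
has two Jordan cells of size $1$. Indeed, the blocks of size $1$ in the primary canonical form
then have distinct entries, so their direct sum is similar to a single companion matrix.

\begin{theo}\label{extensions}
Let $\lambda\in\F^*$ satisfy $\lambda=1$ or $\lambda^2=\eps_1\eps_2\eps_3$. Let $n\geq1$,
$A\in\GL_n(\F)$ and $k\geq n-1$. If $\lambda^k\det A\in\langle\eps_1,\eps_2,\eps_3\rangle$,
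then $A\oplus\lambda I_k$ is an $(\eps_1,\eps_2,\eps_3)$-product.
\end{theo}

The case $\lambda=1$ contains Theorems 1.7 to 1.10 of \cite{dSP}, on ``natural'' extensions.
The other case contains Theorems 1.11 to 1.13, on ``unnatural'' ones. Those theorems require an
augmentation of size at least $n$; smaller sizes are announced without proof in
\cite[Section 10]{dSP}. Finally, we recover \cite[Theorem 1.5]{dSP}, which includes the theorem
of Gustafson, Halmos and Radjavi.

\begin{theo}\label{four}
Every square matrix with determinant in $\langle\eps_1,\dots,\eps_4\rangle$ is an
$(\eps_1,\dots,\eps_4)$-product.
\end{theo}

\subsection{Strategy, and structure of the article}

We borrow the language of adjacency from \cite{dSP}.

\begin{Def}
A matrix $M$ is \textbf{$\eps$-adjacent} to $B$ if $SM\simeq B$ for some $S$ of type $\eps$.
\end{Def}

A matrix that is $\eps_1$-adjacent to an $(\eps_2,\dots,\eps_l)$-product is an
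$(\eps_1,\dots,\eps_l)$-product. So, to split $M$ into three involutions, we look for an
involution $S$ such that $SM$ is similar to its inverse.

The augmentation serves only to reduce to the case where $M$ is chainable. Multiplying a
companion block by an involution, one can give it any characteristic polynomial whose constant
term is the opposite of the original one. If the $i$-th block has size at least $2$, we can
thus give it eigenvalues $x_{i-1}^{-1},x_i,1,\dots,1$, where $x_{i-1}$ comes from the previous
block and $x_i$ is forced by the determinant. The resulting spectrum is invariant under
inversion, but the Jordan structure need not be: when $x_{i-1}^{-1}=x_i$, a cell of size $2$
appears and may have no partner. Coincidences of this kind cause much of the case analysis in
\cite{dSP}.

Our observation is that the same involution can also link each block to the next, so that $SM$
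is \emph{both block-triangular and cyclic}. Its characteristic polynomial is then read off the
diagonal blocks and determines its similarity class, and coincidences no longer matter.

Several ingredients are known. The modification of a single companion block was used by
Ballantine and by Liu \cite{Ballantine,Liu}; see also \cite[Propositions 3.4 and 3.5]{dSP}.
Telescoping eigenvalues are a standard device, which appears in the cycles of
\cite[Section 5.2]{dSP}. Consecutive cyclic blocks are linked by one quadratic factor in the
Adaptation Theorem \cite[Theorem 3.6]{dSP} and, in infinite dimension, in the stratification
method of \cite{dSPinfinite}. The Adaptation Theorem reaches every characteristic polynomial
with the right constant term, at the price of a coprimality assumption. We ask only for
polynomials that factor along the blocks, and for these no such assumption is needed.

Section \ref{cyclicSection} contains two basic lemmas and the linking construction. Theorems
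\ref{stable} and \ref{main} follow in Section \ref{involSection}, where a reader interested only
in involutions may stop. Section \ref{mixedSection} proves Theorems \ref{chainable} to
\ref{four}, and Section \ref{optimalSection} shows that $n-1$ cannot be replaced with $n-2$ in
Theorem \ref{main}.

\section{On companion matrices}\label{cyclicSection}

\subsection{Additional notation}

Let $p=t^d+c_{d-1}t^{d-1}+\dots+c_0\in\F[t]$. Its \textbf{companion matrix} $C(p)$ acts on the
standard basis of $\F^d$ by
$$e_1\mapsto e_2\mapsto\cdots\mapsto e_d\mapsto-(c_0e_1+\dots+c_{d-1}e_d).$$
It represents multiplication by $t$ on $\F[t]/(p)$, and it is void if $p=1$. The \textbf{norm}
of $p$ is $N(p):=(-1)^dp(0)=\det C(p)$, the product of its roots.

A matrix $B$ of size $n$ is \textbf{cyclic} if $\F[B]u=\F^n$ for some vector $u$. It is then
similar to $C(\chi_B)$, where $\chi_B$ is its characteristic polynomial. Every non-scalar $2$
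by $2$ matrix is cyclic. We write $B^{\oplus a}$ for the direct sum of $a$ copies of $B$.

\subsection{Basic lemmas}

The first lemma and its proof are classical (see for instance \cite[Section 1.5]{dSPtwo}).

\begin{lemma}\label{two}
Let $r\in\F[t]$ be monic of degree $n\geq1$, with $t^nr(t^{-1})=\pm r(t)$. Then $C(r)$ is the
product of two involutions.
\end{lemma}

\begin{proof}
The class $\theta$ of $t$ in $\F[t]/(r)$ is invertible, since $r(0)=\pm1$, and it satisfies
$r(\theta^{-1})=0$. Hence $\F[t]/(r)$ has an $\F$-algebra endomorphism $\sigma$ with
$\sigma(\theta)=\theta^{-1}$. Both $\sigma$ and $\tau:z\mapsto\theta\,\sigma(z)$ are linear
involutions, and $\tau\sigma$ is multiplication by $\theta$.
\end{proof}

The invariant factors of a matrix $A\in\GL_n(\F)$ form a chain under divisibility, so those of
degree $1$ are all equal. The rational canonical form therefore reads
\begin{equation}\label{rcf}
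A\simeq A'\oplus\alpha I_q,
\end{equation}
where $\alpha\in\F^*$, $0\leq q\leq n$, and $A'$ is a (possibly void) direct sum of companion
matrices of size at least $2$. As in \cite{dSP}, we pair the entries $\alpha$ with those of the
augmentation.

\begin{lemma}\label{reduction}
Let $n\geq1$, $A\in\GL_n(\F)$, $\lambda\in\F^*$ and $k\geq n-1$. Then
$A\oplus\lambda I_k\simeq M\oplus\lambda I_{2s}$ for some chainable matrix $M$ and some integer
$s\geq0$.
\end{lemma}

\begin{proof}
Start from \eqref{rcf}. If $q=0$ or $\alpha=\lambda$, take $M=A'$ or $M=\lambda I_1\oplus A'$
according as $q+k$ is even or odd. Otherwise $D:=\alpha I_1\oplus\lambda I_1$ is cyclic, so both
$$A\oplus\lambda I_{q-1}\simeq\alpha I_1\oplus A'\oplus D^{\oplus(q-1)}
\quad\text{and}\quad
A\oplus\lambda I_q\simeq A'\oplus D^{\oplus q}$$
are chainable. Since $k\geq q-1$, one of $k-(q-1)$ and $k-q$ is even and non-negative.
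\end{proof}

\subsection{An adjacency result for direct sums of companion matrices}

The next lemma is the heart of the article. Section \ref{involSection} uses only the case
$\eps=-1$, $g=1$.

\begin{lemma}[Chaining Lemma]\label{chain}
Let $\eps\in\{1,-1\}$ and $m\geq0$. Let $p_1,\dots,p_m$, $q_1,\dots,q_m$ and $g$ be monic
polynomials with nonzero constant terms. Assume that
$$\deg q_i=\deg p_i=:d_i\geq1\quad\text{and}\quad N(q_i)=\eps N(p_i)\qquad(1\leq i\leq m),$$
and that $d_i\geq2$ whenever $i\geq2$. Then
$$M:=C(p_1)\oplus\cdots\oplus C(p_m)\oplus C(g)$$
is $\eps$-adjacent to $C(q_1\cdots q_m\,g)$.
\end{lemma}

For two blocks of size $2$ and $g=1$, the construction below turns
$$M=\left[\begin{array}{cc|cc}
0&a&0&0\\ 1&b&0&0\\ \hline 0&0&0&c\\ 0&0&1&d
\end{array}\right]
\quad\text{into}\quad
B=\left[\begin{array}{cc|cc}
0&\eps a&0&0\\ 1&b'&0&0\\ \hline 0&0&0&\eps c\\ 0&\mathbf{1}&1&d'
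\end{array}\right].$$
The link, shown in bold, lies in the \emph{second} row of the next block. This is what gives
$BM^{-1}$ type $\eps$.

\begin{proof}
If $m=0$ there is nothing to prove, so let $m\geq1$, and let $n$ be the size of $M$. For
$i\leq m$, denote by $u_i$ and $v_i$ the first and the last standard basis vector of the $i$-th
block. Let $u_{m+1}$ be the first standard basis vector of the block $C(g)$, or $0$ if $g=1$.

Define $B$ from $C(q_1)\oplus\cdots\oplus C(q_m)\oplus C(g)$ by adding the vector $Mu_{i+1}$ to
the column that corresponds to $v_i$, for each $i\leq m$. Then $B$ is block lower-triangular, so
$\chi_B=q_1\cdots q_m\,g$ and $B$ is invertible. It remains to check that $S:=BM^{-1}$ has type
$\eps$ and that $B$ is cyclic.

\medskip
\noindent\textbf{Step 1: $S$ has type $\eps$.}
Let $H$ be the span of the standard basis vectors other than $u_1,\dots,u_m$. For each standard
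basis vector $e$ other than $v_1,\dots,v_m$, the shape of companion matrices gives
\begin{equation}\label{agree}
Be=Me\in H.
\end{equation}
These $n-m$ vectors $Me$ are linearly independent, so they span $H$. Hence $S$ fixes $H$
pointwise.

Since $d_i\geq2$ for $i\geq2$, relation \eqref{agree} holds in particular for
$e=u_2,\dots,u_{m+1}$. So the added vectors $Mu_{i+1}$ lie in $H$, and modulo $H$ we have
$$S(Mv_i)=Bv_i\equiv-q_i(0)\,u_i=-\eps\,p_i(0)\,u_i\equiv\eps\,Mv_i.$$
The vectors $Mv_i$ span $\F^n$ modulo $H$. Therefore
$\im(S-\eps I)\subset H\subset\Ker(S-I)$, as required.

\medskip
\noindent\textbf{Step 2: $B$ is cyclic.}
For $i\leq m$, the standard basis vectors of the $i$-th block are
$u_i,Bu_i,\dots,B^{d_i-1}u_i=v_i$. By the definition of $Bv_i$ and by \eqref{agree},
$$q_i(B)\,u_i=Mu_{i+1}=Bu_{i+1}.$$
As $B^{-1}\in\F[B]$, the subspace $\F[B]u_1$ contains $u_2,\dots,u_{m+1}$ in turn. It then
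contains the basis vectors of every block, including those of $C(g)$, and so it equals $\F^n$.
\end{proof}

\section{Products of three involutions}\label{involSection}

\subsection{Decomposition of chainable matrices}

\begin{prop}\label{three}
Every chainable matrix $M$ with determinant $\pm1$ is the product of three involutions.
\end{prop}

\begin{proof}
We may assume that $M=C(p_1)\oplus\cdots\oplus C(p_m)$ with $m\geq1$, where the degrees
$d_i:=\deg p_i$ satisfy $d_1\geq1$ and $d_i\geq2$ for $i\geq2$. Let $n$ be the size of $M$. Put
$x_i:=(-1)^iN(p_1)\cdots N(p_i)$, so that $x_m=(-1)^m\det M=\pm1$, and
$$q_1:=(t-x_1)(t-1)^{d_1-1},\qquad
q_i:=(t-x_{i-1}^{-1})(t-x_i)(t-1)^{d_i-2}\quad(2\leq i\leq m).$$
Then $\deg q_i=d_i$ and $N(q_i)=-N(p_i)$ for all $i$. By the Chaining Lemma, $M$ is
$(-1)$-adjacent to $C(r)$, where
$$r:=q_1\cdots q_m=(t-1)^{n-2m+1}\,(t-x_m)\prod_{i=1}^{m-1}(t-x_i)(t-x_i^{-1}).$$
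This is a product of polynomials of the forms $t\pm1$ and $t^2-ct+1$, so
$t^nr(t^{-1})=\pm r(t)$. By Lemma \ref{two}, $C(r)$ is the product of two involutions, and hence
$M$ is the product of three.
\end{proof}

\subsection{Concluding the proofs of Theorems \ref{stable} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{reduction} gives $A\oplus I_k\simeq M\oplus I_{2s}$, where $M$ is chainable and
$\det M=\det A=\pm1$. Apply Proposition \ref{three} to $M$, and extend the three involutions by
$I_{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Involutions have determinant $\pm1$, so Theorem \ref{main} yields (a) and the first half of (c).

For (b), we recall the usual argument. If $S$ and $T$ are involutions, then $S$ conjugates $ST$
to its inverse $TS$. Conversely, an element of $\GL_\infty(\F)$ that is conjugate to its inverse
is represented by a matrix $A$ with $A\simeq A^{-1}$. The invariant factors of $A^{-1}$ are the
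polynomials $r^\sharp:=r(0)^{-1}t^{\deg r}r(t^{-1})$, where $r$ runs through those of $A$, in
the same order. Hence $r=r^\sharp$ for each of them, and evaluation at $0$ gives $r(0)=\pm1$. So
Lemma \ref{two} applies to every block of the rational canonical form of $A$.

Finally, let $p:=t^3-t-1$. Over any field, $\det C(p)=1$ and $p^\sharp=t^3+t^2-1\neq p$. For
every $k$, the matrix $C(p)\oplus I_k$ and its inverse thus have different characteristic
polynomials. By (b), the class of $C(p)$ is not the product of two involutions.
\end{proof}

\section{Products of involutions and unipotent matrices of index $2$}\label{mixedSection}

In this section we write $T_j:=C\bigl((t-1)(t-\eps_j)\bigr)$. This is a non-scalar $2$ by $2$
matrix of type $\eps_j$ and determinant $\eps_j$.

\subsection{Decomposition of chainable matrices}

We follow the proof of Proposition \ref{three}, with a second use of the Chaining Lemma in place
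of Lemma \ref{two}.

\begin{proof}[Proof of Theorem \ref{chainable}]
Reorder the $\eps_j$ so that $G:=\langle\eps_1,\eps_2,\eps_3\rangle$ equals $\{1,\eps_3\}$, and
put $\eta:=\eps_2\eps_3$. Let $M$, $n$, $m$, $p_i$ and $d_i$ be as in the proof of Proposition
\ref{three}, now with $\det M\in G$. Write $n-2m+1=2a+b$ with $b\in\{0,1\}$, and distribute
linear factors in any way so that
$$(t-1)^b\bigl((t-1)(t-\eta)\bigr)^a=f_1\cdots f_m,$$
where the $f_i$ are monic, $\deg f_1=d_1-1$, and $\deg f_i=d_i-2$ for $i\geq2$. Put
$$q_1:=(t-x_1)f_1,\qquad q_i:=(t-\eta x_{i-1}^{-1})(t-x_i)f_i\quad(2\leq i\leq m),$$
where $x_1,\dots,x_m\in\F^*$ are determined successively by the conditions
$N(q_i)=\eps_1N(p_i)$. By the Chaining Lemma, $M$ is $\eps_1$-adjacent to $C(r)$, where
$r:=q_1\cdots q_m$.

Grouping $t-x_i$ with $t-\eta x_i^{-1}$ for each $i<m$, we can rewrite
\begin{equation}\label{regroup}
r=(t-1)^b\,r_1\cdots r_c\,(t-x_m),
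\end{equation}
where $c=a+m-1$ and each $r_j$ is monic of degree $2$ and norm $\eta$. Taking norms gives
$\eps_1^m\det M=\eta^cx_m$, so $x_m\in G$. Since $\eps_2$ and $x_m$ lie in $\{1,\eps_3\}$, the
matrix
$$T:=\eps_2I_b\oplus T_3^{\oplus c}\oplus x_mI_1$$
has type $\eps_3$. Now apply the Chaining Lemma to $T$ and the factorization \eqref{regroup},
with $\eps=\eps_2$ and $g=t-x_m$. The conditions on norms hold, because
$N(t-1)=\eps_2N(t-\eps_2)$ and $N(r_j)=\eps_2\det T_3$. We obtain $ST\simeq C(r)$ for some $S$
of type $\eps_2$. Thus $C(r)$ is an $(\eps_2,\eps_3)$-product, and $M$ is an
$(\eps_1,\eps_2,\eps_3)$-product.
\end{proof}

\subsection{Natural and unnatural extensions}

\begin{proof}[Proof of Theorem \ref{extensions}]
We first check that $\lambda I_2$ is an $(\eps_1,\eps_2,\eps_3)$-product, a fact also found in
\cite[Section 2.1]{dSPinfinite}. This is clear if $\lambda=1$. Otherwise $\lambda T_1$ is a
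cyclic matrix with determinant $\lambda^2\eps_1=\eps_2\det T_3$. By the Chaining Lemma with
$m=1$ and $g=1$, the matrix $T_3$ is $\eps_2$-adjacent to $\lambda T_1$. So $\lambda T_1$ is an
$(\eps_2,\eps_3)$-product, and $\lambda I_2=T_1^{-1}(\lambda T_1)$ has the required form.

Lemma \ref{reduction} gives $A\oplus\lambda I_k\simeq M\oplus(\lambda I_2)^{\oplus s}$ with $M$
chainable. The group $\langle\eps_1,\eps_2,\eps_3\rangle$ contains $\lambda^2$ and
$\lambda^k\det A$, hence also $\det M$. By Theorem \ref{chainable} and the previous paragraph,
every summand is an $(\eps_1,\eps_2,\eps_3)$-product, and so is their direct sum.
\end{proof}

\subsection{The length $4$ problem}

\begin{proof}[Proof of Theorem \ref{four}]
Reorder the $\eps_j$ so that $\langle\eps_1,\dots,\eps_4\rangle=\{1,\eps_4\}$. We may assume that
the matrix is $A=A'\oplus\alpha I_q$, as in \eqref{rcf}. Write $q=2a+b$ with $b\in\{0,1\}$, and
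put $S:=I\oplus I_b\oplus T_1^{\oplus a}$, where $I$ has the size of $A'$. Then $S$ has type
$\eps_1$, and
$$SA=A'\oplus\alpha I_b\oplus(\alpha T_1)^{\oplus a}$$
is chainable, with determinant in $\{1,\eps_4\}$. By Theorem \ref{chainable}, $SA$ is an
$(\eps_2,\eps_3,\eps_4)$-product, and the result follows.
\end{proof}

\section{Optimality issues}\label{optimalSection}

Theorem \ref{main} fails if $n-1$ is replaced with $n-2$. We verify the case $n=3$ of a family
of counterexamples stated in \cite[Section 10]{dSP}; see also the classification in size at most
$4$ in \cite{Ballantine}.

Let $\alpha\in\C^*$ have order $6$, and put $M:=\alpha I_3\oplus I_1$, so that $\det M=-1$.
Suppose that $M$ is the product of three involutions. Then $SM\simeq(SM)^{-1}$ for some
involution $S$. Replacing $S$ with $-S$ if necessary, we may assume that $\dim\Ker(S-I)\geq2$.
On the hyperplane $\Ker(M-\alpha I)$, the matrices $SM$ and $\alpha S$ agree.
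\begin{itemize}
\item If $\dim\Ker(S-I)\geq3$, the eigenspace of $SM$ for $\alpha$ has dimension at least $2$,
and hence so does the one for $\alpha^{-1}$. This is impossible, because $SM-\alpha^{-1}I$
agrees on a hyperplane with the invertible matrix $\alpha S-\alpha^{-1}I$.
\item Otherwise both eigenspaces of $S$ have dimension $2$. Then $\alpha$ and $-\alpha$ are
eigenvalues of $SM$, and hence so are their inverses. These four numbers are distinct and their
product is $1$, whereas $\det(SM)=-1$.
\end{itemize}

According to the statements announced in \cite[Section 10]{dSP}, an augmentation of size $n-2$
does suffice in some situations, for example for three involutions when $n\geq4$ is even. We do
not prove those refinements here.

\end{document}
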